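\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Discriminant complements of $X_{10}$]{An elementary construction of components of the discriminant complements of $X_{10}$ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vassiliev proved that the discriminant complements of the real singularities $X_{10}^3$ and $X_{10}^1$ have at least 44 and 14 components, described the corresponding curves, and found a subgroup $\Z^3$ in the first homology group of the second complement. A short self-contained proof of these theorems is given. It uses explicit polynomials and no classification of the perturbations of adjacent singularities.
\end{abstract}
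\maketitle

\section{Introduction}

\subsection{}
In a deformation of a real function singularity, the zero set changes its topology only when zero becomes a critical value. The parameters for which zero is critical form the {\em discriminant}. V.~A.~Vassiliev \cite[\S 2]{V} found 44 components of its complement for the singularity $X_{10}^3$, and 14 components and three independent one-dimensional cycles for $X_{10}^1$.

We reprove these three results, including the shapes of all the zero sets. Most components come from just two pictures. One is a pair of lines placed next to a vertex of a smooth cubic. The other is the curve $x=w^3$, $y=(1+w)^5$, which has four isolated real points.

The conjecture that the lists are complete, and the computer counts of virtual morsifications that label the pictures in \cite{V}, are not considered here.

\subsection{Main objects}
Up to changes of coordinates in the source and the target, the two singularities are
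\[
f=(y^2-x^3)(\sigma x^2-y^2),
\]
with $\sigma=1$ for $X_{10}^3$ and $\sigma=-1$ for $X_{10}^1$. The local algebra of $f$ has the basis $1,x,\dots,x^5,y,y^2,y^3,xy$, so the real polynomials of degree at most five form a versal deformation. The local homotopy type of the discriminant complement is the same for all versal deformations of stably equivalent singularities (see \cite{AGV}), and we use only this one.

Fix a small closed disc $\Delta$ centered at the origin. A {\em perturbation} is a real polynomial $F$ of degree at most five that is sufficiently close to $f$. It is {\em non-discriminant} if it has no critical point with value zero in $\Delta$. All our constructions give perturbations arbitrarily close to $f$. Each small parameter is chosen after those introduced before it.

The zero set in $\Delta$ of a non-discriminant perturbation consists of three arcs (one if $\sigma=-1$) and some ovals close to the origin. An oval is {\em positive} or {\em negative} according to the sign of $F$ just inside it. The {\em shape} of $F$ is the isotopy class of its zero set relative to $\partial\Delta$. It is constant on each component of the discriminant complement.

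For Morse $F$, the number $\Ind$ of \cite{V} is the sum of $(-1)^{\text{Morse index}}$ over the critical points with negative values. A sublevel set just below all critical values consists of three discs (one if $\sigma=-1$). Hence $\Ind$ equals the Euler characteristic of $\{F\le0\}\cap\Delta$ minus three (minus one if $\sigma=-1$), and can be read off the shape.

\subsection{Previous results}
For simple singularities the components were described by Looijenga \cite{Lo} and listed in \cite{Vs}. For parabolic ones they were listed in \cite{Vp,Vp2}. The shapes in the plane cases go back to Viro \cite{Vi}. The construction in \cite{V} follows nine series of level curves of eight special morsifications, called sabirizations. It is completed by the list of perturbations of $E_8$ from \cite{Vs} and by previously found perturbations of $X_9^2$.

We also use products of a cubic and a conic, and several of them are sabirizations from \cite{V} with the node of the cubic smoothed. There are two main changes. First, one arrangement with five crossings is placed at every vertex of the cubic, which makes the passage through $X_9^2$ unnecessary. Second, a single explicit curve replaces the list for $E_8$ and serves both classes at once. It is a rational Harnack curve; for such curves see \cite[\S 4]{KO}, and compare \cite{Pe}.

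Independent smoothing of nodes is the classical method of Harnack and Brusotti, and Lemma~\ref{insert} is a simple case of Viro's gluing \cite[\S 3]{Vi}. The use of B\'ezout's theorem to separate components, the rotating quartics of \S\ref{roses} and the winding number of \S\ref{hom} are Vassiliev's \cite{V,Vp2}. We prove what is needed of each.

\section{Main results}

\subsection{The class $X_{10}^3$}
The zero set of $f$ cuts $\partial\Delta$ into six arcs. Clockwise from the top, call them $T,U,R,D,B,L$. The function is negative on the top, right and bottom arcs $T,R,B$, and positive on $U,D,L$. We name a region of $\{F\ne0\}$ by the boundary arcs it meets. Thus $TB|R$ means that $T$ and $B$ belong to one negative region and $R$ to another. Put
\[
\mathcal E=\{(k,0),\,(0,k): 0\le k\le4\}\cup\{(1,1)\}.
\]
This set has ten elements.

\begin{theorem}[Vassiliev]\label{t3}
The discriminant complement of $X_{10}^3$ has at least 44 local components. Every shape in Table~\ref{list} occurs, and each starred shape occurs in at least two components.
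\end{theorem}

\begin{table}[h]
\caption{Shapes for $X_{10}^3$. No ovals are nested.}\label{list}
\footnotesize
\begin{tabular}{|c|c|p{6.2cm}|c|c|}
\hline
Row & Regions & Ovals & $\Ind$ & Count\\
\hline
1 & $T|R|B$ & $m$ negative in $LUD$; $m=0,1,2,3^*$ & $m$ & 5\\
2 & $T|R|B$ & one positive, in $T$ or in $B$ & $-1$ & 2\\
3 & $TB|R$ & $n$ positive in $TB$; $n=0,1,2,3^*$ & $-n-1$ & 5\\
4 & $TB|R$ & one negative, in $L$ or in $UD$ & $0$ & 2\\
5 & $T|RB$ & $m$ negative in $LU$, $n$ positive in $RB$; $(m,n)\in\mathcal E$ & $m-n-1$ & 10\\
6 & $TR|B$ & mirror images of row 5 & $m-n-1$ & 10\\
7 & $TRB$ & $m$ negative in $L$, $n$ positive in $TRB$; $(m,n)=(0,0)$, $(0,1)$, $(0,2)^*$, $(0,3)$, $(1,0)$, $(1,1)$, $(1,2)$, $(1,3)$, $(2,0)$ & $m-n-2$ & 10\\
\hline
\end{tabular}
\end{table}

These are the 32 pictures of \cite{V} together with their twelve additional mirror images. The mirror is always the reflection $y\mapsto-y$, which preserves $f$.

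Components with equal shapes are separated by the next lemma, which applies to both classes.

\begin{lemma}\label{bez}
Let $F$ be a non-discriminant perturbation without nested ovals. Mark a point inside each oval. Then
\begin{itemize}
\item[(a)] no three marked points are collinear;
\item[(b)] no vertical line contains the marked points of two negative ovals;
\item[(c)] if $\sigma=1$, no line of slope $\pm1/2$ contains the marked points of two positive ovals.
\end{itemize}
\end{lemma}

\noindent{\it Proof.}
On a line through a marked point, $F$ has at most five zeros. Every marked point on the line contributes two of them. This proves (a).

In case (b) the line passes close to the origin, so $F$, like $f$, is negative at both of its points on $\partial\Delta$. The arcs of the zero set cut $\Delta$ into pieces, and a negative oval lies in a piece that meets $\partial\Delta$ only in positive arcs. So the line meets the arcs of the zero set on both sides of the oval, and there are at least six zeros. Case (c) is the same with the signs reversed. \hfill$\Box$
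\medskip

Marked points can be moved freely inside their ovals and carried along any path of non-discriminant perturbations. By the lemma, the following are therefore invariants of components.
\begin{itemize}
\item[(I1)] For three or four negative ovals: the orientation of the triangle of the first three marked points, ordered by $x$. The mirror reverses it.
\item[(I2)] For three positive ovals and $\sigma=1$: the orientation of the triangle of their marked points, ordered by $2y-x$.
\item[(I3)] For two positive ovals and $\sigma=1$: whether the line through their marked points has slope in $(-1/2,1/2)$.
\item[(I4)] For four ovals: whether the marked points are in convex position.
\end{itemize}

\subsection{The class $X_{10}^1$}
Here a single arc cuts $\Delta$ into two parts. Write $(m,n)$ for the shape with $m$ negative ovals, $n$ positive ovals and no nesting. Its $\Ind$ is $m-n$. The {\em nest} is the shape with just two ovals, a negative one inside a positive one. Its $\Ind$ is $0$.

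\begin{theorem}[Vassiliev]\label{t1}
The discriminant complement of $X_{10}^1$ has at least 14 local components. The nest and all ten shapes $(m,n)\in\mathcal E$ occur. Each of $(3,0)$ and $(4,0)$ occurs in two components that are mirror images of each other. The shape $(0,4)$ occurs both in convex and in non-convex position.
\end{theorem}

\begin{theorem}[Vassiliev]\label{th}
For each of the shapes $(0,2)$, $(0,3)$ and non-convex $(0,4)$, the component constructed in \S\ref{roses} has a direct summand $\Z$ in its first homology group. Hence the first homology group of the discriminant complement of $X_{10}^1$ contains $\Z^3$.
\end{theorem}

\section{Construction of the components for $X_{10}^3$}

\subsection{A cubic and two lines}
Consider the perturbations
\[
F=\bigl(y^2-p(x)\bigr)\bigl((x-a)^2-(y-b)^2\bigr),\qquad p(x)=x^3\pm s^2x,
\]
with small $s>0$, $a$ and $b$. The smooth cubic $y^2=p(x)$ has a long branch and, for the minus sign, an oval over $[-s,0]$. Its {\em inside} is the set $y^2<p(x)$. The second factor vanishes on two lines of slopes $\pm1$, which form four sectors with center $(a,b)$. So $F$ is negative inside the cubic in the left and right sectors, and outside the cubic in the upper and lower sectors.

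On each line, $y^2-p(x)$ is strictly convex within $\Delta$. Hence, once we have found two common points of a line and the cubic, they are transversal and there are no others.

Our curves will have five crossings. A polynomial $h$ of degree at most four can take arbitrary nonzero values at them, and $F+\eta h$ is then non-discriminant for small $\eta>0$. By the Morse lemma, the two negative sectors at a crossing become joined by a {\em bridge} if $h<0$ there, and separated if $h>0$. Thus we may choose any set of bridges.

Regard the negative regions, which are discs, as the vertices of a plane graph, and the chosen bridges as its edges. The components of this graph that avoid $T,R,B$ give the negative ovals, and its bounded faces give the positive ovals.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=2cm,y=1.4cm,baseline=0pt,font=\scriptsize]
\draw[thick] plot[domain=-1.1:1.1,samples=50,variable=\t] ({\t*\t},{\t});
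\draw (-0.6,-0.48)--(0.98,1.1) (-0.6,0.48)--(0.98,-1.1);
\node at (-0.1,0.7) {$T$}; \node at (-0.1,-0.7) {$B$}; \node at (0.7,0) {$V$};
\end{tikzpicture}\quad
\begin{tikzpicture}[baseline=0pt,font=\scriptsize]
\draw[thick] (-1.3,0) ellipse (0.4 and 0.25);
\draw[thick] plot[domain=-0.9:0.9,samples=50,variable=\t] ({3*\t*\t-0.6},{\t});
\draw (-0.6,-1.44)--(0.75,1.8) (1.6,-1.44)--(0.25,1.8);
\node at (-1.3,0) {$O$}; \node at (-0.3,0) {$P$}; \node at (1.5,0) {$R$};
\node at (0.5,0.78) {$Q$}; \node at (0.5,1.72) {$T$}; \node at (0.5,-1.1) {$B$};
\end{tikzpicture}\quad
\begin{tikzpicture}[baseline=0pt,font=\scriptsize]
\draw[thick] (-0.9,0) ellipse (0.7 and 0.35);
\draw[thick] plot[domain=-0.85:0.85,samples=50,variable=\t] ({2.5*\t*\t+0.2},{\t});
\draw (-1.667,-1.3)--(0.4,1.8) (1.667,-1.3)--(-0.4,1.8);
\node at (-1.25,0) {$P$}; \node at (1.5,0) {$R$};
\node at (0,1.68) {$T$}; \node at (0,-0.9) {$B$};
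\end{tikzpicture}
\caption{Three positions of the lines (schematic). The negative regions are labeled.}\label{fig}
\end{figure}

\subsubsection{The center next to a vertex}
Let $e$ be a real root of $p$, and put $\kappa=p'(e)$, $x=e+\kappa X$, $y=|\kappa|Y$. Then
\[
y^2-p(x)=\kappa^2\,(Y^2-X-3eX^2-\kappa X^3),
\]
so in these coordinates the cubic tends to the parabola $X=Y^2$ as $s\to0$. Place the center at $(X,Y)=(-3/16,0)$. Each line meets the parabola at $|Y|=1/4$ and $|Y|=3/4$. For small $s$ we get Fig.~\ref{fig} (left).

There are three small positive regions: a triangle at the center and two caps cut off by the lines. Three negative regions meet the crossings. They are $T$, $B$, and the region $V$ that remains of the adjacent component of the inside after the caps are removed. One crossing lies between $T$ and $B$, two lie between $T$ and $V$, and two between $B$ and $V$. Write $ijk$ for a choice of $i$, $j$ and $k$ bridges of these three kinds.

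First let $e$ be the vertex of the long branch, so that $V=R$. The cubic has $m=0$ or $m=1$ ovals, depending on the sign in $p$. Its oval, if present, is a negative oval in $L$. The bridges give the following shapes.
\begin{center}
\begin{tabular}{l|l}
$000$ & row 1, with $m$ ovals\\
$002$ & row 5, $(m,1)$\\
$011,\ 111,\ 022,\ 122$ & row 7, $(m,0),\ (m,1),\ (m,2),\ (m,3)$
\end{tabular}
\end{center}
Next let $p=x^3-s^2x$ and $e=-s$ or $e=0$. Now $V$ lies inside the oval, and $R$ meets no crossing.
\begin{center}
\begin{tabular}{l|l}
$020,\ 002$ & row 2\\
$110,\ 111,\ 121,\ 122$ & row 3, $n=0,1,2,3$\\
$100$ & row 4: in $UD$ if $e=-s$, in $L$ if $e=0$
\end{tabular}
\end{center}

For the choice $122$, mark the points $(X,Y)=(0.3,-0.5)$, $(-0.1,0)$, $(0.3,0.5)$. They are listed in increasing order of $2y-x$ for either sign of $\kappa$. Since $p'(-s)>0>p'(0)$, the two ends of the oval give opposite values of (I2). This accounts for the star in row 3.

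\subsubsection{The center above the cubic}
Let $p=x^3-s^2x$, and take the lines $y=x-x_1$ and $y=x_2-x$, where $(x_1,x_2)$ is $(2s,3s)$ or $(-s/2,2s)$. The points $(x_i,0)$ are inside the cubic. The center has height at least $s/2$, while the cubic has height $O(s^{3/2})$ for $|x|\le3s$. So each line crosses the cubic twice below the center.

The first choice gives Fig.~\ref{fig} (middle). Besides $T,R,B$, the negative regions are the inside $O$ of the oval, the tip $P$ of the long branch, and the triangle $Q$ under the center. The crossings are $TQ$, $QP$, $PB$, $BR$, $RQ$. With no bridges we get row 1 with $m=3$, and its mirror image lies in another component by (I1). The single bridge $TQ$ gives row 1 with $m=2$. The bridges $TQ$, $RQ$, $BR$ give row 7 with $(m,n)=(2,0)$.

The second choice gives Fig.~\ref{fig} (right), where $P$ is the left part of the oval. The crossings are $TB$, twice $PB$, and twice $BR$. All five bridges give row 7 with $(m,n)=(0,2)$, and both ovals can be marked on the $x$-axis. For the choice $022$ above, they could be marked on a vertical line. These two components differ by (I3).

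Rows 1--4 and 7 are now complete, and we have the shape $(1,1)$ of row 5.

\subsection{A curve with four isolated points}\label{e8}
The three lemmas of this subsection hold for both values of $\sigma$. Give $x$ and $y$ positive integer weights $\alpha$ and $\beta$.

\begin{lemma}\label{insert}
Let $g$ be a perturbation whose zero set in $\Delta$ is non-singular away from the origin. Suppose that its part $g_0$ of lowest weight $d$ has no real critical points other than the origin. Let $h$ consist of monomials of weight less than $d$, and let zero be a regular value of $g_0+h$ on $\R^2$. Then, for small $\nu>0$, the zero set in $\Delta$ of
\[
g_\nu=g+\nu^d\,h(x/\nu^\alpha,\,y/\nu^\beta)
\]
is non-singular. Up to isotopy, it is the zero set of $g$ with a neighborhood of the origin replaced by a shrunken copy of the curve $g_0+h=0$. The same $\nu$ serves a compact family of such $h$.
\end{lemma}

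\noindent{\it Proof.}
Put $(x,y)=(\rho^\alpha\cos\theta,\rho^\beta\sin\theta)$. For $\nu\le\rho\le1$,
\[
\rho^{-d}g_\nu=g_0(\cos\theta,\sin\theta)+O(\rho)+O(\nu/\rho),
\]
and this estimate may be differentiated in $\theta$. By Euler's identity, the first term has only simple zeros. Hence, for a large $M$ and a small $\rho_0$, the zero set in the annulus $M\nu\le\rho\le\rho_0$ consists of one arc across the annulus for each of these zeros. The same holds for $g$ in $0<\rho\le\rho_0$ and for $g_0+h$ in $\rho\ge M$, uniformly for bounded $h$.

As $\nu\to0$, we have $g_\nu\to g$ in the part $\rho\ge\rho_0$ of $\Delta$, and $\nu^{-d}g_\nu(\nu^\alpha x,\nu^\beta y)\to g_0+h$ in $\rho\le M$. Both limits hold with derivatives on compact sets, where the limiting zero sets are non-singular and transversal to the boundary. \hfill$\Box$
\medskip

For the rest of this subsection, $(\alpha,\beta)=(3,5)$.

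\begin{lemma}\label{harnack}
For each $k=0,\dots,4$ and either sign, there is a polynomial $y^3-x^5+(\text{terms of weight}<15)$ whose real zero set is non-singular and consists of one unbounded arc and $k$ non-nested ovals of that sign.
\end{lemma}

\noindent{\it Proof.}
The product
\[
H(x,y)=\prod_{w^3=x}\bigl(y-(1+w)^5\bigr)
\]
is a real polynomial whose part of highest weight is $\prod(y-w^5)=y^3-x^5$. For real $x\ne0$, let $w_0$ be the real cube root of $x$, and $w$ the cube root in the upper half-plane. Then
\[
H=\bigl(y-(1+w_0)^5\bigr)\,\bigl|y-(1+w)^5\bigr|^2 .
\]
The argument of $w$ is $2\pi/3$ for $x>0$ and $\pi/3$ for $x<0$. As $|x|$ grows from $0$ to $\infty$, the argument of $1+w$ grows from $0$ to $\arg w$ with positive derivative. It passes through $\pi/5$, $2\pi/5$, $3\pi/5$ for $x>0$, through $\pi/5$ for $x<0$, and through no other multiple of $\pi/5$. So $\operatorname{Im}(1+w)^5$ has exactly four zeros, all simple. The second factor of $H$ therefore vanishes at exactly four points, where it has non-degenerate minima.

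At these points the first factor is negative, by the triangle inequality. Indeed, for $x>0$ we have $|1+w|<1+w_0$. For $x<0$ we have $y=-|1+w|^5$ and $-|1+w|<1-|w|=1+w_0$.

Thus the real zero set of $H$ consists of four non-degenerate maxima and the graph $y=(1+w_0)^5$. The gradient of $H$ does not vanish on the graph. For $x\ne0$ this follows from the factorization, and at $(0,1)$ from $H(x,1)=-125x+O(x^2)$.

The four maxima have different abscissas. Add to $H$ a small polynomial in $x$ of degree at most three that is positive at $k$ of them and negative at the rest. These $k$ points become positive ovals and the others disappear. Nothing changes near infinity, by the uniform estimate in the proof of Lemma~\ref{insert}. For negative ovals, change the signs of $x$, $y$ and of the whole polynomial. \hfill$\Box$

\begin{lemma}\label{noovals}
For small $\varepsilon>0$, the zero set of $g=f+\varepsilon y^3$ in $\Delta$ consists of disjoint arcs and is singular only at the origin.
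\end{lemma}

\noindent{\it Proof.}
Here $g_0=\varepsilon y^3-\sigma x^5$, so near the origin the zero set is one arc crossing the $x$-axis. Since $g(x,0)=-\sigma x^5$, it meets this axis nowhere else. A closed component must therefore avoid the axis.

Off the axis, the zero set is a level set of $\varphi=f/y^3$. A singular point of it would be a critical point of $\varphi$, and a closed component would surround one. But
\[
y\,(3x\varphi_x+5y\varphi_y)=\sigma x^2+4x^3-5y^2,\qquad
y^3\varphi_x=x\bigl((2\sigma+3x)y^2-5\sigma x^3\bigr).
\]
At a critical point, the first expression forces $x\neq0$ and $5y^2=\sigma x^2+4x^3$. The second then forces $y^2=O(|x|^3)$. These conditions are incompatible in a small disc $\Delta$. \hfill$\Box$
\medskip

Rescaling $x$ and $y$ turns $g_0$ into $y^3-x^5$. By Lemmas \ref{insert}--\ref{noovals}, we can smooth $g$ so that its arcs are preserved and $k\le4$ ovals appear in either one of the two regions adjacent to the origin.

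For $\sigma=1$, the function $g$ is negative on the positive $x$-axis and on the negative $y$-axis. It is positive on the negative $x$-axis and on the ray $y=x/2>0$. So the two regions adjacent to the origin are $RB$ and $LU$, and we obtain the shapes $(k,0)$ and $(0,k)$ of row 5. The mirror gives row 6. Theorem~\ref{t3} is proved. \hfill$\Box$

\section{Construction of the components for $X_{10}^1$}

For $\sigma=-1$, \S\ref{e8} gives all the shapes $(k,0)$ and $(0,k)$ with $k\le 4$. By (I1), the mirror images of $(3,0)$ and $(4,0)$ lie in new components. It remains to construct $(1,1)$, the nest, and the two positions of $(0,4)$, which differ by (I4).

\subsection{A cubic and a circle}
The perturbation
\[
(y^2-x^3+s^2x)\bigl(r^2-(x-a)^2-y^2\bigr)
\]
is positive at the points inside exactly one of the cubic and the circle. The oval of the cubic lies over $[-s,0]$. Its height, like that of the long branch at $x=2s$, has order $s^{3/2}$.

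For $(a,r)=(2s,s^2)$ the circle lies inside the long branch, and the shape is $(1,1)$. For $(a,r)=(-s/2,s)$ it surrounds the oval and misses the long branch, and the shape is the nest. For $(a,r)=(-s/2,s/4)$ it crosses the thin oval transversally at four points. This creates four positive regions, lying to the left of, to the right of, above and below the center. Bridges at all four crossings give the convex position of $(0,4)$.

\subsection{Rotating quartics}\label{roses}
For small $\tau>0$, let
\[
g=(x^2+y^2)(x^3-\tau x^2-y^2).
\]
Its zero set consists of a non-singular arc and the origin. Use the weights $\alpha=\beta=1$ and write $z=x+iy=re^{i\theta}$. Then $g_0=-r^4c(\theta)$, where $0<c(\theta)=\tau\cos^2\theta+\sin^2\theta\le1$. For $t\in[0,2\pi]$ and small $\delta,\eta>0$, put
\begin{align*}
h_{2,t}&=\operatorname{Re}(e^{-it}z^2)-\delta,\\
h_{3,t}&=\operatorname{Re}(e^{-it}z^3)-\delta|z|^2-\eta,\\
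h_{4,t}&=\operatorname{Re}(e^{-it}z^3)-\delta|z|^2+\eta.
\end{align*}
All three cases reduce to the quadratic trinomial
\[
\psi=-c(\theta)u^2+u\cos(l\theta-t)-\delta .
\]
Indeed, $g_0+h_{2,t}=\psi$ with $l=2$, $u=r^2$. For $\eta=0$, the other two sums equal $r^2\psi$ with $l=3$, $u=r$.

The trinomial has a positive root exactly when $\cos(l\theta-t)\ge2\sqrt{\delta c(\theta)}$. For small $\delta$ and all $t$, this defines $l$ disjoint arcs of directions $\theta$. Inside an arc there are two simple positive roots. At its ends they merge, and the discriminant of $\psi$ has a simple zero in $\theta$. So the curve $\psi=0$ consists of $l$ non-singular positive ovals. They surround the points
\begin{equation}\label{marks}
u=2\delta,\qquad \theta=(t+2\pi j)/l,\qquad j=1,\dots,l,
\end{equation}
at which $\psi=\delta-4c\delta^2>0$.

For $l=3$, the function $r^2\psi$ also has a non-degenerate maximum with value zero at the origin. The term $-\eta$ removes this zero. The term $+\eta$ turns it into a fourth positive oval, which we mark at the origin.

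By Lemma~\ref{insert}, the families $h_{k,t}$, $k=2,3,4$, give loops of non-discriminant perturbations of shape $(0,k)$. For $k=4$ the marked points are the vertices and the center of a triangle, so their position is non-convex. Theorem~\ref{t1} is proved. \hfill$\Box$

\section{Proof of Theorem \ref{th}}\label{hom}

Let $\mathcal C_k$, $k=2,3,4$, be the component containing the loop of shape $(0,k)$ from \S\ref{roses}. Along any loop in $\mathcal C_k$, move the marked points $z_1,\dots,z_k\in\C$ continuously inside their ovals so that their unordered set returns to itself. The insides of the ovals are discs, so this motion is unique up to homotopy. Hence the winding number of
\[
\prod_{i\ne j}(z_i-z_j)
\]
about zero defines a homomorphism $W\colon H_1(\mathcal C_k;\Z)\to\Z$.

Along the loop of \S\ref{roses}, the marked points (\ref{marks}), together with the origin if $k=4$, rotate rigidly through the angle $2\pi/l$. The product is homogeneous of degree $k(k-1)$, so $W$ takes the value $k(k-1)/l\ne0$ on this loop. Thus $H_1(\mathcal C_k;\Z)$ maps onto an infinite cyclic group, and so has a direct summand $\Z$. The three components have different shapes, so together they give a subgroup $\Z^3$. \hfill$\Box$

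\end{document}
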